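\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}\setenumerate{label=(\alph*), leftmargin=*}
\usepackage{hyperref}
\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\reg}{{\sf Reg}}\newcommand{\AC}{{\sf AC}^0}
\newcommand{\MOD}{{\rm MOD}}\newcommand{\FO}{{\bf FO}}
\newcommand{\MF}{{\bf MOD}_p\,{\bf FO}}
\newcommand{\FMF}{{\bf FO}\,{\bf MOD}_p\,{\bf FO}}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
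\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Modular quantifiers and $p$-adic lattices\\ with an application to Straubing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straubing's conjecture predicts that, in a natural fragment of logic on words, a regular language definable with arbitrary numerical predicates is also definable with regular ones. We prove this for first-order logic with one layer of quantifiers counting modulo a prime power. Any number of ordinary quantifier alternations may occur both above and below that layer. Equivalently, for each prime $p$, we determine the regular languages recognized by constant-depth, polynomial-size circuits with at most one $\MOD_p$ gate on each path. Some of the languages to be excluded lie in $\AC[p]$, so that approximation by polynomials over $\F_p$ does not detect them. We use instead the elementary divisors of multiplication operators on a $p$-adic lattice. A covering theorem for finite monoids then shows that this lower bound, together with Smolensky's, accounts for every regular language outside the fragment.
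\end{abstract}

\section{Introduction}\label{sec:intro}

A sentence about words may refer to arbitrary relations between positions and still define a regular language. Straubing~\cite[Chapter~IX]{Straubing94} conjectured that such a language should then have a definition of the same kind using only regular numerical predicates. This is known for first-order logic, and for its extension by quantifiers counting modulo a prime~\cite{BCST92}. For arbitrary moduli it would separate ${\sf ACC}^0$ from ${\sf NC}^1$.

These two theorems give no control over the shape of the new sentence. Borlido, Gehrke, Krebs and Straubing~\cite{BGKS18} use difference hierarchies to show that Boolean combinations of universal sentences keep their shape, a result due to Maciel, P\'eladeau and Th\'erien~\cite{MPT00}, and they point to the problem of going beyond one block of quantifiers. Results of the same kind were obtained for one block of modular quantifiers~\cite{Straubing01}, and for $\Sigma_2$ in the presence of a neutral letter~\cite{BCPZ22}.

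Here we allow arbitrarily many blocks, and we control the alternation between ordinary and modular quantifiers. This is the logical analogue of the alternation between aperiodic monoids and groups in a Krohn--Rhodes decomposition. Fix a prime $p$. Let $\FMF$ consist of the formulas with ordinary quantifiers and quantifiers counting modulo powers of $p$, in which no ordinary quantifier is nested between two modular ones. Writing $\cN$ for the class of all numerical predicates, our main result is the equality
\[
  \FMF[\cN]\cap\reg=\FMF[\reg].
\]
The left-hand side consists of the regular languages in the circuit class $\AC\circ\MOD_p\circ\AC$. We do not settle the corresponding question for two modular layers, nor for moduli with two distinct prime factors.

The equality requires a lower bound for circuits that are allowed to count modulo $p$, against languages that only need to count modulo $p$. The simplest circuits of this kind, with parity gates reading the input directly, were singled out by Servedio and Viola~\cite{SV12}, and polynomial lower bounds for them appear in~\cite{CGJWX18}. We have to deal with polynomials of any fixed degree in place of parities, and with partial functions about which nothing is known except that their degree is larger. We do so in Section~\ref{sec:lower}, by working over a ramified extension of the $p$-adic integers. The argument is a dimension count in the tradition of Smolensky~\cite{Smolensky87}. Like the recent correlation bounds of~\cite{CHLLTV26}, it exploits a product of many independent blocks. As a first consequence, we exhibit a regular language in $\AC[p]$ that requires size $n^{\Omega(\log n)}$ with one modular layer.

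In Section~\ref{sec:robust} we prove the matching upper bound. For any finite monoid, modular quantifiers placed over first-order formulas locate the product of a word within a set whose elements are hard to tell apart, even after a random restriction. This builds on Henckell's description of the aperiodic pointlike sets~\cite{Henckell88}. The two results are combined in Section~\ref{sec:appl}. The background for Section~\ref{sec:lower} is collected in Section~\ref{sec:prel}, and that for the last two sections in Section~\ref{sec:prel-logic}.

\section{Preliminaries on circuits and lattices}\label{sec:prel}

The prime $p$ is fixed throughout, $[n]$ stands for $\{1,\dots,n\}$, and logarithms are in base $2$. For a statement $P$, we let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

\paragraph{Degree and measures}
Let $V$ be a finite set of variables and $Z\subseteq\{0,1\}^V$. For $I\subseteq V$, write $x_I$ for the product of the variables in $I$. A function $Z\to\F_p$ has \emph{degree at most $d$} if it agrees on $Z$ with an $\F_p$-linear combination of the $x_I$ with $|I|\le d$. This applies in particular to $\{0,1\}$-valued functions. Words of length $n$ over a finite alphabet $B$ are regarded as points of $\{0,1\}^{[n]\times B}$, by means of the indicators of their letters.

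A \emph{measure} on $Z$ is a function $\mu\colon Z\to\F_p$ whose values add up to $1$, and we write $\mu(f)=\sum_x\mu(x)f(x)$. Two measures are \emph{$d$-equivalent} if they agree on all functions of degree at most~$d$. Since monomials factor over disjoint sets of variables, products of $d$-equivalent measures are $d$-equivalent.

\paragraph{Circuits}
A \emph{Boolean circuit} has NOT gates, and AND and OR gates of unbounded fan-in. It may have several outputs. Its size is its number of nodes, inputs included. A \emph{layered circuit of depth $c$} consists of three parts:
\begin{enumerate}
\item a \emph{lower} Boolean circuit of depth at most $c$;
\item a list of polynomials over $\F_p$, of degree at most $c$, in the nodes of the lower circuit, which take values in $\{0,1\}$ on all inputs considered;
\item an \emph{upper} Boolean circuit of depth at most $c$, whose inputs are these polynomials.
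\end{enumerate}
Its size is the sum of the sizes of its two Boolean circuits.

A $\MOD_p$ gate with inputs $y_j$ computes $(\sum_jy_j)^{p-1}$ in $\F_p$. Hence a constant-depth circuit with at most one such gate on each path becomes a layered circuit of constant depth, with a constant factor increase in size. Conversely, a $\{0,1\}$-valued polynomial of constant degree is one $\MOD_p$ gate applied to polynomially many AND gates. The two models therefore agree in constant depth and polynomial size.

We use three classical results. The first is Smolensky's theorem~\cite{Smolensky87}: if $\ell\ne p$ is prime, then divisibility by $\ell$ of the number of ones in a word cannot be tested in $\AC[p]$. In particular, it cannot be tested by layered circuits of constant depth and polynomial size. The second is approximation over the integers.

\begin{proposition}[\cite{BRS91,Tarui93,ABFR94}]\label{p:approx}
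Fix $c\ge1$ and $\varepsilon>0$. For any output of a Boolean circuit of depth at most $c$ and size at most $s\ge2$, and any probability distribution on its inputs, there is a polynomial with integer coefficients, of degree $O((\log s)^{2c})$, which equals that output with probability at least $1-\varepsilon$.
\end{proposition}

The third is H{\aa}stad's switching lemma. A \emph{restriction} fixes some variables and leaves the others free. In a \emph{$\theta$-random} restriction, each variable is independently left free with probability $\theta$, and is otherwise given a uniform value. The lemma provides an absolute constant $C_0$ such that a DNF or CNF of width $r$ has a decision tree of depth at most $r$ after a $\theta$-random restriction, except with probability at most $(C_0r\theta)^r$. See~\cite{Hastad86,Beame94}.

\begin{proposition}\label{p:switch}
Consider a Boolean circuit of depth at most $c$ and size at most $s$, whose inputs are computed by decision trees of depth at most $r$. After a $\theta$-random restriction, all its nodes have decision trees of depth at most $r$, except with probability at most $s(C_0r\theta^{1/c})^r$.
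\end{proposition}

\begin{proof}
The restriction is the composition of $c$ independent $\theta^{1/c}$-random ones. An OR of decision trees of depth $r$ is a DNF of width $r$, and dually for an AND. Apply the switching lemma in round $j$ to the gates at depth $j$, and take a union bound.
\end{proof}

Notice that a function with a decision tree of depth $r$ has degree at most $r$.

\paragraph{Lattices over a discrete valuation ring}
Let $\cO$ be a discrete valuation ring with fraction field~$\K$, uniformizer $t$, and valuation $v$ normalized by $v(t)=1$. A \emph{lattice} in a finite-dimensional $\K$-vector space is a finitely generated $\cO$-submodule $\Lambda$ spanning the space. Such a module is free. For an automorphism $u$ of the space, the Smith normal form gives two bases $(e_j)$ and $(e'_j)$ of $\Lambda$ such that
\[
  u(e_j)=t^{a_j}e'_j.
\]
The integers $a_j$ are unique up to order, and we call them the \emph{exponents} of $u$. Their sum is $v(\det u)$, and the exponents of $u^{-1}$ are the $-a_j$. The exponents of a tensor product of automorphisms, relative to the tensor product of the lattices, are all the sums obtained by choosing one exponent from each factor.

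\paragraph{Anticoncentration}
We need the following case of the Kolmogorov--Rogozin inequality~\cite{Rogozin61}. There is an absolute constant $C_1$ such that, if $X_1,\dots,X_K$ are independent integer random variables, none of which takes any value with probability greater than $1-1/z$, then
\begin{equation}\label{eq:KR}
  \Pr(X_1+\dots+X_K=a)\le C_1\sqrt{z/K}\qquad\text{for every }a.
\end{equation}

\section{Modular sums and elementary divisors}\label{sec:lower}

Fix $d\ge1$, and let $\zeta$ be a primitive $p$-th root of unity over the $p$-adic numbers. The ring $\mathbb Z_p[\zeta]$ is a discrete valuation ring with uniformizer $\zeta-1$, in which $p$ is a unit times $(\zeta-1)^{p-1}$. Adjoining a root $t$ of the Eisenstein polynomial $X^d-(\zeta-1)$ gives a discrete valuation ring $\cO$ with uniformizer~$t$, in which
\[
  \zeta=1+t^d\qquad\text{and}\qquad v(p)=d(p-1).
\]
For non-empty $Z\subseteq\{0,1\}^V$, we define a lattice in the algebra $\K^Z$ of all functions $Z\to\K$ by
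\[
  \Lambda(Z)=\sum_{I\subseteq V}\cO\,t^{|I|}x_I.
\]
It contains $1$, and it is closed under products because $x_Ix_J=x_{I\cup J}$. For disjoint sets of variables we have $\Lambda(Z\times Z')=\Lambda(Z)\otimes\Lambda(Z')$. Although this ring has characteristic zero, it detects degree over~$\F_p$.

\begin{lemma}\label{l:degree}
A function $f\colon Z\to\{0,1\}$ has degree at most $d$ if and only if $\zeta^f=1+t^df$ belongs to~$\Lambda(Z)$.
\end{lemma}

\begin{proof}
Suppose that $f\equiv\sum_{|I|\le d}c_Ix_I\pmod p$ on $Z$, with integers $c_I\ge0$. Then $\zeta^f=\prod_I(1+t^dx_I)^{c_I}$ is a product of elements of $\Lambda(Z)$.

Now suppose that $f$ does not have degree at most $d$. Then some linear form on $\F_p^Z$ vanishes on all $x_I$ with $|I|\le d$, but not on $f$. Lift it to a form $\psi$ with integer coefficients. As $p$ divides $\psi(1)$, we may change one coefficient by a multiple of $p$ so that $\psi(1)=0$. We claim that
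\[
  v\bigl(\psi(t^{|I|}x_I)\bigr)>d\qquad\text{for every }I\subseteq V.
\]
This is clear if $I$ is empty or if $|I|>d$. In the remaining cases $p$ divides $\psi(x_I)$, so the valuation is at least $1+d(p-1)$. On the other hand, $v(\psi(t^df))=d$. Thus $t^df\notin\Lambda(Z)$.
\end{proof}

We identify a function on $Z$ with the operator of multiplication by it. A function without zeros then has $|Z|$ exponents relative to $\Lambda(Z)$. Very negative exponents cannot be removed by changing a few of its values.

\begin{lemma}\label{l:rank}
Let $u,F\in\K^Z$, where $u$ has no zeros and $t^DF\in\Lambda(Z)$. Then the number of exponents of~$u$ smaller than $-D$ is at most the number of points at which $u$ and $F$ differ.
\end{lemma}

\begin{proof}
Choose bases of $\Lambda(Z)$ with $ue_j=t^{a_j}e'_j$. If the assertion fails, then some non-zero function
\[
  w=\sum_{j\,:\,a_j<-D}c_je_j
\]
vanishes wherever $u$ and $F$ differ. Scale it so that $\min_jv(c_j)=0$. Then $w\in\Lambda(Z)$, and hence $uw=Fw\in t^{-D}\Lambda(Z)$. However, if $v(c_j)=0$, then the coordinate of $uw$ on $e'_j$ has valuation $a_j<-D$. This is a contradiction.
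\end{proof}

By Lemma~\ref{l:degree}, a function of degree greater than $d$ gives rise to a non-zero exponent. Over many blocks these exponents add up like a random walk, and this yields the main result of the section.

\begin{theorem}\label{t:lower}
For every $c\ge1$ there is a constant $\kappa=\kappa(p,c)$ with the following property. For $i\in[K]$, let $Z_i\subseteq\{0,1\}^{V_i}$ have at most $z$ elements, the sets $V_i$ being disjoint, and let $f_i\colon Z_i\to\{0,1\}$ be a function that does not have degree at most $d$. Put $Z=\prod_iZ_i$ and
\[
  f(x_1,\dots,x_K)=f_1(x_1)+\dots+f_K(x_K)\in\F_p.
\]
Suppose that the $p$ functions $[f=a]$ are computed on $Z$ by a Boolean circuit of depth at most $c$ and size at most $s\ge2$, whose inputs are $\{0,1\}$-valued functions of degree at most $d$ on $Z$. Then
\[
  K\le\kappa\,z\,d^2(\log s)^{4c}.
\]
\end{theorem}

\begin{proof}
The determinant of $u_i=\zeta^{f_i}$ is a root of unity, so the exponents of $u_i$ add up to zero. They are not all zero, since $u_i\cdot1\notin\Lambda(Z_i)$ by Lemma~\ref{l:degree}. Therefore a uniformly chosen exponent $X_i$ of $u_i$ takes no value with probability greater than $1-1/z$. The function $u=\zeta^f$ is the tensor product of the $u_i$. Thus a uniformly chosen exponent of $u$ is distributed as the independent sum $X=X_1+\dots+X_K$.

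Let $y=(y_1,y_2,\dots)$ be the functions fed to the circuit. By Lemma~\ref{l:degree}, each $t^dy_j$ belongs to $\Lambda(Z)$. Apply Proposition~\ref{p:approx}, with $\varepsilon=1/(4p)$, to the distribution of $y$ at a uniform point of~$Z$. We obtain integer polynomials $P_a$, of degree at most $\Delta=O((\log s)^{2c})$, such that on at least three quarters of $Z$ we have $P_a(y)=[f=a]$ for all $a\in\F_p$. Set $D=d\Delta$ and
\[
  F_\pm=\sum_{a\in\F_p}\zeta^{\pm a}P_a(y).
\]
Then $t^DF_\pm\in\Lambda(Z)$, and $F_\pm$ agrees with $u^{\pm1}$ on at least three quarters of $Z$. Lemma~\ref{l:rank}, applied to $u$ and to $u^{-1}$, gives $\Pr(X<-D)\le1/4$ and $\Pr(X>D)\le1/4$. By~\eqref{eq:KR},
\[
  \tfrac12\le\Pr(|X|\le D)\le C_1(2D+1)\sqrt{z/K},
\]
and the bound follows.
\end{proof}

We illustrate how this applies to regular languages. The function in the example, and the use of its innermost sums to withstand a restriction, are due to Razborov and Wigderson~\cite{RW93}.

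\begin{example}\label{ex:RW}
Over the alphabet $\{0,1,\#,\$\}$, a \emph{term} is a binary word followed by $\#$, and a \emph{clause} is a sequence of terms followed by $\$$. A term is true if its number of ones is not divisible by $p$, and a clause is true if all its terms are. Let $L_p$ be the set of sequences of clauses in which the number of true clauses is divisible by $p$. This language is regular and belongs to $\AC[p]$.
\end{example}

\begin{corollary}\label{c:RW}
Layered circuits of any fixed depth $c$ recognizing $L_p$ have size $n^{\Omega(\log n)}$.
\end{corollary}

\begin{proof}
For large $n$, let $N=\lfloor n^{1/3}\rfloor$, $r=\lfloor(\log N)/(2c)\rfloor$ and $d=cr$. Consider $N$ clauses, each made of $d+1$ terms with $N$ variable bits. We may append up to $p-1$ empty clauses, and pad a term with zeros to reach length $n$. Thus $p$ copies of a circuit for $L_p$ determine the number of true clauses modulo $p$. Suppose that their total size is at most $N^{r/(4c)}$.

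Apply an $N^{-1/2}$-random restriction. By Proposition~\ref{p:switch} and the Chernoff bound, with probability tending to $1$ all lower nodes have degree at most $r$, and every term keeps at least $p$ free bits. Fix such a restriction, and choose one true and one false completion of each term. This gives a set $Z_i$ of $2^{d+1}\le2\sqrt N$ assignments for the $i$-th clause. On $Z_i$, every bit is an affine function of the truth value of its term, while the truth value of the clause is the product of all $d+1$ of them. So the latter does not have degree at most $d$. The inputs of the upper circuit do have degree at most $d$. Theorem~\ref{t:lower} now gives $N\le\sqrt N(\log N)^{O(1)}$, which is false for large $n$.
\end{proof}

\begin{remark}
No exponential bound is possible in Corollary~\ref{c:RW}, as every language in $\AC[p]$ has constant-depth circuits of quasipolynomial size with one modular layer~\cite{AH94}.
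\end{remark}

To find a structure like that of Example~\ref{ex:RW} in an arbitrary regular language outside our fragment, we need some semigroup theory.

\section{Preliminaries on semigroups and logic on words}\label{sec:prel-logic}

We refer to~\cite{Pin86} for semigroups and to~\cite{Straubing94} for logic.

\paragraph{Finite semigroups}
The non-empty subsets of a semigroup $S$ form a semigroup $\cP(S)$ under elementwise multiplication. In a finite semigroup, all sufficiently high powers of an element lie in one cyclic subgroup, and a finite cancellative semigroup is a group. If $S$ is finite and $SS=S$, then each $u\in S$ is a product of arbitrarily many elements. Two proper prefixes of a long product have the same value, so we may choose a factorization
\begin{equation}\label{eq:aeb}
  u=a_ue_ub_u,\qquad\text{with }a_u,e_u,b_u\in S\text{ and }e_u^2=e_u.
\end{equation}

\paragraph{Green's relations}
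In a finite monoid $M$, write $m\le_\cJ m'$ if $m\in Mm'M$. Two elements are $\cJ$-, $\cR$- or $\cL$-equivalent if they generate the same two-sided, right or left ideal, respectively, and $\cH=\cR\cap\cL$. A $\cJ$-class is \emph{regular} if it contains an idempotent. We use the following standard facts.
\begin{enumerate}[label=(G.\arabic*)]
\item\label{G1} If $mm'\mathrel\cJ m$ then $mm'\mathrel\cR m$, and if $m'm\mathrel\cJ m$ then $m'm\mathrel\cL m$.
\item\label{G2} A $\cJ$-class containing $m$, $m'$ and $mm'$ is regular.
\item\label{G3} Each $\cH$-class of a regular $\cJ$-class is mapped bijectively onto a subgroup of $M$ by right multiplication by a suitable element.
\end{enumerate}

\paragraph{Logic with modular quantifiers}
Variables range over the positions of a word, which may be empty. Atomic formulas test the letter at a position, or apply a \emph{numerical predicate}, that is, a relation on positions depending only on the length of the word. We write $\cN$ for the class of all numerical predicates. We write $\reg$ for those recognized by finite automata reading words with marked positions, and also for the class of regular languages. The order and the predicates $x\equiv0\pmod k$ are regular. The formula $\exists^{a\bmod q}x\,\varphi$ says that the number of positions $x$ satisfying $\varphi$ is congruent to $a$ modulo $q$. Sentences with ordinary and modular quantifiers and regular numerical predicates define regular languages.

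\begin{definition}
The class $\MF$ is the closure of the class $\FO$ of first-order formulas under Boolean connectives and modular quantifiers whose modulus is a power of $p$. The class $\FMF$ is the closure of $\MF$ under Boolean connectives and ordinary quantifiers. The numerical predicates allowed are shown in brackets, and each class also stands for the languages its sentences define.
\end{definition}

In the presence of the order, allowing only one power of $p$ as modulus gives the same classes. Indeed, the number of witnesses of a formula is determined modulo $pq$ by its residue modulo $p$, and by the number, modulo $q$, of witnesses whose rank is divisible by $p$.

Nested modular quantifiers count tuples modulo $p$: one sorts the values of the first coordinate by the residue of their number of completions. Also, an existential quantifier known to have at most one witness may be replaced by $\exists^{1\bmod p}$.

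\begin{lemma}\label{l:tocircuit}
Every language in $\FMF[\cN]$ has layered circuits of constant depth and polynomial size.
\end{lemma}

\begin{proof}
Fix the length of the input, and take one node for each subformula and each assignment of its free variables. Ordinary quantifiers become AND and OR gates. By Lucas' theorem, the digits in base $p$ of a sum of bits are the elementary symmetric polynomials of degrees $1,p,p^2,\dots$ in these bits, evaluated in $\F_p$. So each modular quantifier, like each connective, is a polynomial of bounded degree in its arguments. It follows that each instance of a subformula in $\MF$ is a polynomial of bounded degree in instances of first-order formulas.
\end{proof}

\section{Modular quantifiers and robust families}\label{sec:robust}

Fix a finite monoid $M$. A \emph{family} is an element of the monoid $\cP(\cP(M))$, and $\lambda$ denotes the number of families. The next definitions abstract two features of Example~\ref{ex:RW}: the terms survive a restriction, and the clauses then have large degree.

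A \emph{program} with variables $V$ is a non-empty sequence of \emph{instructions} $\{0,1\}^V\to M$. Its \emph{value} at an assignment is the product of the values of its instructions. It has \emph{format} $(N,h,z)$ if $V$ is partitioned into \emph{cells} of $N$ variables, each instruction depends on at most $h$ variables, and there are at most $zN^h$ variables and at most $zN^h$ instructions. A restriction is \emph{generous} if it leaves at least $\lambda$ variables free in every cell.

\begin{definition}\label{d:robust}
A family $\cF$ is \emph{robust} if there is $h$ such that, for every $d\ge1$, there is $z$ such that, for every $N\ge\lambda$, some program of format $(N,h,z)$ has the following property. For each generous restriction $\rho$ and each $T\in\cF$, there are pairwise $d$-equivalent measures $(\mu_m)_{m\in T}$, where $\mu_m$ is supported on at most $z$ assignments, all of which extend $\rho$ and have value $m$.

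A set $T\in\cP(M)$ is \emph{robust} if the family $\{T\}$ is.
\end{definition}

It will be essential that $h$ does not depend on $d$, and that $z$ does not depend on $N$. Members of robust families are robust sets, and so are their non-empty subsets. Our first lemma keeps supports bounded in long products.

\begin{lemma}\label{l:compress}
For all $k$ and $z$ there is $z'$ with the following property. For each $i\in[n]$, let $\mu_{i,1},\dots,\mu_{i,k}$ be pairwise $d$-equivalent measures on $\{0,1\}^{V_i}$ with supports of size at most $z$, the sets $V_i$ being disjoint. Then there are pairwise $d$-equivalent measures $\mu_1,\dots,\mu_k$ on the product space such that
\[
  |\supp\mu_j|\le z'\qquad\text{and}\qquad\supp\mu_j\subseteq\prod_i\supp\mu_{i,j}.
\]
\end{lemma}

\begin{proof}
For each $i$, list $\bigcup_j\supp\mu_{i,j}$ as $x_{i,1},\dots,x_{i,l}$, where $l\le kz$. Each variable of $V_i$ determines a \emph{column} in $\{0,1\}^l$, namely its values at these points. The \emph{type} of $i$ consists of $l$, of the array of weights $\mu_{i,j}(x_{i,a})$, and of the set of columns that occur. The number of types is bounded in terms of $k$, $z$ and $p$.

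Let $I$ be the set of indices of a given type. For each $j$, define a measure on $\prod_{i\in I}\{0,1\}^{V_i}$ by giving the point $(x_{i,a})_{i\in I}$ the common weight $\mu_{i,j}(x_{i,a})$. As a function of $a$, a monomial of degree at most $d$ is a product of at most $d$ columns. It therefore coincides with a monomial of degree at most $d$ in the variables of any single $V_i$ with $i\in I$. Hence these $k$ measures are pairwise $d$-equivalent. Let $\mu_j$ be the product of the $j$-th measures over all types that occur.
\end{proof}

\begin{proposition}\label{p:closure}
The robust families form a semigroup containing $\{\{m\}\}$ for every $m\in M$. If $G$ is a subgroup of this semigroup, then the family $\bigcup G$ is robust.
\end{proposition}

\begin{proof}
For $\{\{m\}\}$, use one constant instruction. For a product, concatenate programs on disjoint variables and take products of measures.

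A finite group is the product, in any order, of all its cyclic subgroups, and multiplication of families distributes over unions. So we may assume that $G$ is generated by one family $\cF$. Given a program of format $(N,h,z)$ for $\cF$, concatenate $N$ copies of it on disjoint variables, and add a new cell $y_1,\dots,y_N$. Modify each instruction of the $i$-th copy so that it returns $1$ when $y_i=0$. The new program has format $(N,h+1,z+1)$.

Let $\rho$ be generous and $T\in\cF^j$, where $j\ge1$. As $|G|\le\lambda$, we may complete $\rho$ on the new cell so that the number $n$ of active copies is positive and congruent to $j$ modulo $|G|$. Then $T=T_1\cdots T_n$ with all $T_i\in\cF$. For each $m\in T$, choose a factorization $m=m_1\cdots m_n$ with $m_i\in T_i$. On the $i$-th active copy, take the measure that Definition~\ref{d:robust} provides for $m_i\in T_i$. For fixed $i$, these measures are pairwise $d$-equivalent as $m$ varies. Combine them by Lemma~\ref{l:compress}, and use one fixed completion of $\rho$ on the inactive copies. The resulting supports are bounded independently of $N$.
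\end{proof}

The union of a group is Henckell's operation~\cite{Henckell88}, and it reflects the limitations of first-order formulas. We need a second operation for modular quantifiers. Let $U$ be a finite semigroup with $UU=U$. Call a non-empty subset $Y\subseteq U$ \emph{entangled} if, for every $d$ and all sufficiently large $n$, there are pairwise $d$-equivalent measures $(\nu_u)_{u\in Y}$ on the words of length $n$ over $U$, with $\nu_u$ supported on words whose product is $u$.

For a non-empty word $w=u_1\dots u_k$ over $U$, let $\widehat w$ be the word $(u_1,u_2)\dots(u_{k-1},u_k)$ over $U\times U$. Write $w\sim_dw'$ if $w$ and $w'$ have the same first letter and the same last letter, and every word of length at most $d$ occurs as a scattered subword of $\widehat w$ and of $\widehat{w'}$ equally often modulo $p$. The Ramsey argument in the next proof is of the kind used in~\cite{Straubing01}.

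\begin{lemma}\label{l:ramsey}
There is $d_0$ such that, for each $\sim_{d_0}$-class, the set of products of its words is entangled.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_k$ be pairwise $\sim_{2d}$-equivalent. We show that, in every sufficiently large length, there are pairwise $d$-equivalent measures of which the $j$-th is supported on words with the same product as $w_j$. This suffices, because $U$ has finitely many subsets and $\sim_d$ becomes finer as $d$ grows.

Let $B=U\times U$, let $\Box$ be a new letter, and let $W_j$ be the set of words of length $n$ obtained by inserting letters $\Box$ in $\widehat{w_j}$. Let $P$ be the space of functions of degree at most $2d$ on $(B\cup\{\Box\})^n$, and $P_j$ the subspace of those vanishing on $W_j$. We claim that $1\notin P_1+\dots+P_k$ for large $n$.

Suppose that $1=f_1+\dots+f_k$ with $f_j\in P_j$. Expand each $f_j$ in the monomials
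\[
  [y_{i_1}=b_1]\cdots[y_{i_l}=b_l],\qquad i_1<\dots<i_l,\quad b_1,\dots,b_l\in B,\quad l\le2d.
\]
By Ramsey's theorem, if $n$ is large, there is a set of $\max_j|w_j|$ positions on which the coefficients of each $f_j$ depend only on the word $b_1\dots b_l$. Choose $y^{(j)}\in W_j$ with all its letters from $B$ on these positions. Then $f_i(y^{(j)})$ is a fixed linear combination of the subword counts of $\widehat{w_j}$, so it does not depend on $j$. Thus $1=\sum_if_i(y^{(1)})=\sum_if_i(y^{(i)})=0$, which proves the claim.

Take a linear form on $P$ that sends $1$ to $1$ and vanishes on every $P_j$. For each $j$, it factors through restriction to $W_j$, and so it is given by a measure on $W_j$. These measures are pairwise $2d$-equivalent.

It remains to transport them to words over $U$. Let $u$ and $u'$ be the common first and last letters of the $w_j$. A word $y\in W_j$ determines a sequence $u=q_0,q_1,\dots,q_n=u'$, where $q_i=q_{i-1}$ if $y_i=\Box$, and $y_i=(q_{i-1},q_i)$ otherwise. Using~\eqref{eq:aeb}, send $y$ to the word of length $n+3$
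\[
  a_u\;e_u\;\tau_1\dots\tau_n\;b_{u'},\qquad\text{where}\quad
  \tau_i=\begin{cases}e_{q_i}&\text{if }y_i=\Box,\\ b_{q_{i-1}}a_{q_i}e_{q_i}&\text{otherwise.}\end{cases}
\]
This word has the same product as $w_j$. By telescoping,
\[
  [q_i=q]=[u=q]+\sum_{l\le i}\ \sum_{(g,g')\in B}[y_l=(g,g')]\,\bigl([g'=q]-[g=q]\bigr).
\]
Since $\tau_i$ is determined by $y_i$ and $q_i$, its indicators have degree at most $2$ on $\bigcup_jW_j$. The images of our measures are therefore pairwise $d$-equivalent.
\end{proof}

A family $\cU$ with $\cU\cU=\cU$ is a subsemigroup of $\cP(M)$ to which the above applies. We set
\[
  \Gamma(\cU)=\Bigl\{\,\bigcup\cY\;\Bigm|\;\cY\subseteq\cU\text{ is entangled}\Bigr\}.
\]

\begin{proposition}\label{p:gamma}
If $\cU$ is robust and $\cU\cU=\cU$, then $\Gamma(\cU)$ is robust.
\end{proposition}

\begin{proof}
Given $d$, choose a length $n$ that works for all entangled subsets of $\cU$, and concatenate $n$ copies of a program for $\cU$ on disjoint variables. As $n$ does not depend on $N$, the parameter $h$ is unchanged. Fix a generous restriction, and let $\mu_{i,T,m}$ be the measure provided on the $i$-th copy for $m\in T\in\cU$.

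Let $\cY$ be entangled, with measures $(\nu_Y)_{Y\in\cY}$. For $m\in\bigcup\cY$, choose $Y\in\cY$ containing $m$. For each word $w=T_1\dots T_n$ in the support of $\nu_Y$, choose a factorization $m=m_1^w\cdots m_n^w$ with $m_i^w\in T_i$, and put
\[
  \mu_m=\sum_w\nu_Y(w)\bigotimes_{i=1}^n\mu_{i,T_i,m_i^w}.
\]
This is a measure supported on at most $(|\cU|z)^n$ extensions of the restriction, all of value $m$.

Consider a monomial $g=g_1\cdots g_n$ of degree at most $d$, where $g_i$ involves the $i$-th copy. The quantity $\mu_{i,T,m'}(g_i)$ is the same for all $m'\in T$; call it $\phi_i(T)$. At most $d$ of the functions $\phi_i$ differ from the constant $1$. So $\phi(w)=\prod_i\phi_i(T_i)$ has degree at most $d$, and $\mu_m(g)=\nu_Y(\phi)$ does not depend on $m$.
\end{proof}

We now show that these two operations account for everything that $\MF[<]$ fails to compute. For a group $G$ of robust families with identity $\cE$, the family $\cU_G=\bigcup G$ satisfies
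\[
  \cU_G\,\cU_G=\cE\,\cU_G=\cU_G\,\cE=\cU_G.
\]
By Propositions~\ref{p:closure} and~\ref{p:gamma}, the family $\gamma(G)=\cE\,\Gamma(\cU_G)\,\cE$ is robust. Call a semigroup $S$ of robust families \emph{saturated} if it contains $\gamma(G)$ for each of its subgroups $G$. If $S$ is saturated and $\cF\in S$, then $\cF S$ and $S\cF$ are saturated too, because $\gamma(G)=\cE\gamma(G)=\gamma(G)\cE$.

For a set $B$ of families, consider the alphabet
\[
  \widetilde B=\{(\cF,T)\mid T\in\cF\in B\}.
\]
A formula over this alphabet is \emph{coarse} if it is in $\FO[<]$ and its letter tests inspect only first components. It is \emph{fine} if it is built from coarse formulas and arbitrary letter tests, using Boolean connectives and quantifiers modulo powers of $p$. Both classes are preserved when quantifiers are relativized to a set of positions defined by a coarse formula, possibly with parameters. They are also preserved when tests of first components are replaced by coarse formulas, and the remaining letter tests by fine formulas.

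\begin{definition}
An \emph{evaluation of $B$ in $S$} assigns to each non-empty word $w=(\cF_1,T_1)\dots(\cF_n,T_n)$ over $\widetilde B$ a pair $(\cF(w),T(w))\in\widetilde S$ such that
\[
  T_1\cdots T_n\subseteq T(w).
\]
We require that each fibre of $w\mapsto\cF(w)$ be defined by a coarse sentence, and each fibre of $w\mapsto T(w)$ by a fine sentence.
\end{definition}

The induction in the next proof is modelled on the proof of Henckell's theorem by Place and Zeitoun~\cite{PZ16}. The second components carry the modular computation. They never influence where a word is cut by a first-order formula, and this is why one modular layer suffices.

\begin{proposition}\label{p:eval}
If $S$ is saturated, then every non-empty $B\subseteq S$ has an evaluation in $S$.
\end{proposition}

\begin{proof}
We argue by induction on $(|S|,|B|)$, ordered lexicographically. Pairs are multiplied componentwise.

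\medskip
\noindent{\bf Case 1.} There are a subgroup $G$ of $S$ and a power $q>1$ of $p$ such that all products of at least $q$ elements of $B$ lie in $G$.

If $|w|<2q$, we take the product of the letters of $w$. Otherwise we set $\cF(w)=\gamma(G)$. To define $T(w)$, cut $w$ into $k\ge2$ blocks of length $q$, except that the last has length between $q$ and $2q-1$. The product $U_j$ of the second components in the $j$-th block belongs to $\cU_G$. By fixed choices, write $U_1=EU'_1$ and $U_k=U'_kE'$, with $E,E'\in\cE$ and $U'_1,U'_k\in\cU_G$. Take $d_0$ from Lemma~\ref{l:ramsey} for $\cU_G$, and let $\cY$ be the set of products of the words in the $\sim_{d_0}$-class of $U'_1U_2\dots U_{k-1}U'_k$. Then
\[
  T(w)=E\,\Bigl(\bigcup\cY\Bigr)\,E'
\]
belongs to $\gamma(G)$ and contains $T_1\cdots T_n$.

The map $w\mapsto\cF(w)$ is clearly defined by coarse sentences. As for $T(w)$, a fine formula can read the letter at a fixed distance from a given position or from an end of the word, since the witness is unique. This deals with short words. In a long word, the blocks begin at the positions $x\equiv1\pmod q$ with $x+q-1\le|w|$, and this is a fine condition. The next block, if any, begins at $x+q$, and each $U_j$ depends on fewer than $2q$ consecutive letters. Finally, the $\sim_{d_0}$-class is determined by the end blocks and by finitely many counts of tuples of blocks modulo $p$. So the fibres of $w\mapsto T(w)$ are defined by fine sentences.

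\medskip
Case 1 applies when $|B|=1$. It also applies when $\cF S=S=S\cF$ for all $\cF\in B$, since the semigroup generated by $B$ is then cancellative. Up to left-right symmetry, the following case remains.

\medskip
\noindent{\bf Case 2.} We have $|B|\ge2$, and $\cF S\ne S$ for some $\cF\in B$.

By induction, $\{\cF\}$ and $B\setminus\{\cF\}$ have evaluations in $S$, and $\cF S$ has an evaluation in $\cF S$. Call a letter \emph{marked} if its first component is $\cF$. There is a unique factorization
\[
  w=w'\,v_1\cdots v_k\,w'',
\]
where $w'$ has only unmarked letters, $w''$ has only marked letters, and each $v_j$ is a non-empty marked run followed by a non-empty unmarked run.

Assign to $v_j$ the product of its first letter, of the evaluation of the rest of its marked run (omitted if empty), and of the evaluation of its unmarked run. This is a pair whose first component lies in $\cF S$. Apply the evaluation of $\cF S$ to the resulting word of $k$ pairs. Then multiply on the left and right by the evaluations of $w'$ and $w''$, again omitting empty factors. We obtain a pair in $\widetilde S$ whose second component contains $T_1\cdots T_n$.

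All these factors are delimited by coarse formulas. Represent $v_j$ by its first position. By relativization, the first component of its pair is given by coarse formulas, and the second by fine formulas. Substituting these in the sentences for the evaluation of $\cF S$, and taking Boolean combinations to perform the last multiplications, gives coarse and fine sentences as required.
\end{proof}

The semigroup of all robust families is saturated. Apply Proposition~\ref{p:eval} to it, and identify each $m\in M$ with the letter $(\{\{m\}\},\{m\})$. We obtain the main result of this section.

\begin{theorem}\label{t:cover}
For every finite monoid $M$, there is a map $w\mapsto T(w)$ from the non-empty words over $M$ to the robust subsets of $M$, such that $T(w)$ contains the product of $w$ and each fibre of the map is definable in $\MF[<]$.
\end{theorem}

\section{An application to Straubing's conjecture}\label{sec:appl}

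Say that a finite monoid $M$ \emph{has layered circuits} if the product of a word over $M$ is computed by layered circuits of constant depth and polynomial size, with one output for each element of $M$. We first use Theorem~\ref{t:lower} to show that, in such a monoid, a robust set has at most one element in each subgroup. Ordinary quantifiers can then remove the uncertainty left by Theorem~\ref{t:cover}. Finally, we pass from monoids to languages.

\begin{proposition}\label{p:thin}
If $M$ has layered circuits, then a robust subset of $M$ contains at most one element of each $\cH$-class of a regular $\cJ$-class.
\end{proposition}

\begin{proof}
Suppose not. Singletons are robust, and robust sets are closed under products and non-empty subsets. By~\ref{G3}, some two-element subset of a subgroup is robust. Multiplying by the inverse of one of its elements, we may take it to be $\{e,g\}$, where $e$ is the identity of the subgroup. Since $\{e,g^j\}\subseteq\{e,g\}^j$, we may also assume that the order of $g$ is a prime $\ell$. On words over $\{e,g\}$ the circuits count modulo $\ell$, so $\ell=p$ by Smolensky's theorem.

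Let the circuits have depth $c$, and size at most $n^b$ on words of length $n\ge2$. Let $h$ be given by Definition~\ref{d:robust} for $\{e,g\}$. Choose an integer $r\ge h$ with $r>2cb(h+2)$, put $d=cr$, and let $z$ correspond to $d$. All these numbers are now fixed, and we let $N$ grow.

Concatenate $N$ copies of the program of format $(N,h,z)$, on disjoint variables. For large $N$, the instructions produce a word of length at most $N^{h+2}$, which we feed to the circuit for that length. This circuit has size at most $s=N^{b(h+2)}$, and its inputs have decision trees of depth at most $r$. Apply an $N^{-1/2}$-random restriction. By Proposition~\ref{p:switch} and the choice of $r$, with probability tending to $1$ all lower nodes have degree at most $r$. There are polynomially many cells, each with $\sqrt N$ free variables on average. So, by the Chernoff bound, the restriction is also generous with probability tending to $1$. Fix a restriction with both properties.

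On the $i$-th copy we have $d$-equivalent measures $\mu_e$ and $\mu_g$. Let $Z_i$ be the union of their supports, so that $|Z_i|\le2z$. Let $f_i\colon Z_i\to\{0,1\}$ indicate that the value of the copy is $g$. Since $\mu_e(f_i)=0$ and $\mu_g(f_i)=1$, this function does not have degree at most $d$. On $\prod_iZ_i$, the value of the whole program is $g^{f_1+\dots+f_N}$, where $g^0=e$, and the inputs of the upper circuit have degree at most $cr=d$. Theorem~\ref{t:lower} gives
\[
  N\le2\kappa zd^2(\log s)^{4c}=O\bigl((\log N)^{4c}\bigr),
\]
which is a contradiction.
\end{proof}

The next proof is Sch\"utzenberger's induction~\cite{Schutzenberger65}, with the map of Theorem~\ref{t:cover} taking the place of aperiodicity. Compare the description of closure under concatenation in~\cite{Straubing79}.

\begin{proposition}\label{p:monoid}
If $M$ has layered circuits then, for each $m\in M$, the set of words over $M$ with product $m$ is definable in $\FMF[<]$.
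\end{proposition}

\begin{proof}
Write $\alpha(w)$ for the product of $w$. We construct formulas saying that a given non-empty factor $w$ of the input has product $m$, by downward induction on the $\cJ$-class $J$ of $m$. Call a factor \emph{high} if it is empty or its product is strictly $\cJ$-above $J$. By induction, we can test whether a factor is high and, if so, determine its product.

We first test whether $\alpha(w)\ge_\cJ m$. If this fails, take a shortest factor of $w$ for which it fails. Either it is a letter, or it has the form $aub$ with $a$ and $b$ letters. In the second case $u$ is high. Indeed, otherwise $\alpha(u)$ and $\alpha(au)$ both lie in $J$, so they are $\cL$-equivalent by~\ref{G1}, and then $\alpha(aub)\mathrel\cL\alpha(ub)\ge_\cJ m$. It is thus enough to quantify over letters and over factors $aub$ with $u$ high, and we know the products of these. As $\alpha(w)\in J$ exactly when $\alpha(w)\ge_\cJ m$ and $w$ is not high, we can test membership in $J$.

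Suppose that $\alpha(w)\in J$, and write $w=uav$, where $ua$ is the shortest prefix that is not high. We know $\alpha(ua)$, and it lies in $J$. If $v$ is high, we know $\alpha(w)$. Otherwise $\alpha(v)\in J$, and $J$ is regular by~\ref{G2}. By~\ref{G1}, the element $\alpha(ua)$ determines the $\cR$-class of $\alpha(w)$. Symmetrically, the shortest suffix that is not high determines its $\cL$-class. So we know the $\cH$-class of $\alpha(w)$. By Proposition~\ref{p:thin}, $\alpha(w)$ is the only element of that class in the set $T(w)$ of Theorem~\ref{t:cover}.

The set $T(w)$ is given by formulas of $\MF[<]$ relativized to the factor $w$. Everything else in the construction uses only Boolean connectives and ordinary quantifiers.
\end{proof}

Now let $L\subseteq A^*$ be a regular language, with syntactic morphism $\eta$. Some power of $\eta(A)$ is an idempotent set, so there is $k\ge1$ such that $S=\eta(A^k)$ satisfies $SS=S$. The monoid $M=S\cup\{1\}$ is known as the \emph{stable monoid} of $L$.

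\begin{lemma}\label{l:stable}
If $L$ has layered circuits of constant depth and polynomial size, then so does its stable monoid.
\end{lemma}

\begin{proof}
Each fibre of $\eta$ is a Boolean combination of finitely many languages $\{w\mid uwv\in L\}$, and so it has such circuits. Replacing each element of $S$ by a fixed preimage of length $k$, we can compute the product of any word over $S$.

Consider a word of length $n$ over $M$. Whether all its letters equal $1$ is tested by one AND gate. Otherwise, cut the word just before each letter different from $1$, except the first such letter. Each interval then contains exactly one letter $u\ne1$. Using~\eqref{eq:aeb}, replace an interval of length $l$ by $a_ue_u^{3l-2}b_u$. We obtain a word of length $3n$ over $S$ with the same product. Its letters are first-order definable from the input, so they can be computed in the lower circuit.
\end{proof}

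We can now prove the result announced in the introduction.

\begin{theorem}
Let $p$ be a prime. For a regular language $L$, the following are equivalent:
\begin{enumerate}
\item\label{i:a} $L$ is definable in $\FMF[\cN]$;
\item\label{i:b} $L$ is recognized by constant-depth, polynomial-size circuits of AND, OR, NOT and $\MOD_p$ gates, with at most one $\MOD_p$ gate on each path;
\item\label{i:c} $L$ is definable in $\FMF[\reg]$.
\end{enumerate}
In particular,
\[
  \FMF[\cN]\cap\reg=\FMF[\reg].
\]
\end{theorem}

\begin{proof}
Clearly \ref{i:c} implies \ref{i:a}, and \ref{i:a} implies \ref{i:b} by Lemma~\ref{l:tocircuit}. Assume \ref{i:b}, and let $k$ and $M$ be as above. By Lemma~\ref{l:stable} and Proposition~\ref{p:monoid}, products in $M$ are definable in $\FMF[<]$.

Write a word over $A$ as $w_1\cdots w_nv$, with $|w_i|=k$ and $|v|<k$. In the sentences defining products in $M$, relativize all quantifiers to the positions divisible by $k$. Replace each test for a letter $m$ at $x$ by a first-order formula saying that the $k$ letters ending at $x$ have image $m$ under $\eta$. The resulting sentences belong to $\FMF[\reg]$ and determine $\eta(w_1\cdots w_n)$. The word $v$ is determined by sentences of $\FO[\reg]$. A Boolean combination of all these defines $L$, which proves \ref{i:c}.

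The equality follows, since sentences of $\FMF[\reg]$ define regular languages.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH94}
E.~Allender and U.~Hertrampf.
\newblock Depth reduction for circuits of unbounded fan-in.
\newblock {\em Inform. and Comput.}, 112:217--238, 1994.

\bibitem{ABFR94}
J.~Aspnes, R.~Beigel, M.~Furst, and S.~Rudich.
\newblock The expressive power of voting polynomials.
\newblock {\em Combinatorica}, 14:135--148, 1994.

\bibitem{BCPZ22}
C.~Barloy, M.~Cadilhac, C.~Paperman, and T.~Zeume.
\newblock The regular languages of first-order logic with one alternation.
\newblock In {\em Proc. LICS}, 2022. arXiv:2203.06075.

\bibitem{BCST92}
D.~A.~M. Barrington, K.~Compton, H.~Straubing, and D.~Th\'erien.
\newblock Regular languages in ${\sf NC}^1$.
\newblock {\em J. Comput. System Sci.}, 44:478--499, 1992.

\bibitem{Beame94}
P.~Beame.
\newblock A switching lemma primer.
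\newblock Technical report, University of Washington, 1994.

\bibitem{BRS91}
R.~Beigel, N.~Reingold, and D.~Spielman.
\newblock The perceptron strikes back.
\newblock In {\em Proc. Structure in Complexity Theory}, pages 286--291, 1991.

\bibitem{BGKS18}
C.~Borlido, M.~Gehrke, A.~Krebs, and H.~Straubing.
\newblock Difference hierarchies and duality with an application to formal languages.
\newblock arXiv preprint, December 2018.

\bibitem{CHLLTV26}
E.~Chattopadhyay, P.~Hatami, C.~H. Lee, S.~Lovett, A.~Tal, and E.~Viola.
\newblock Exponential correlation bounds for polynomials.
\newblock arXiv:2609.28839, 2026.

\bibitem{CGJWX18}
M.~Cheraghchi, E.~Grigorescu, B.~Juba, K.~Wimmer, and N.~Xie.
\newblock $\AC\circ\MOD_2$ lower bounds for the Boolean inner product.
\newblock {\em J. Comput. System Sci.}, 97:45--59, 2018.

\bibitem{Hastad86}
J.~H{\aa}stad.
\newblock Almost optimal lower bounds for small depth circuits.
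\newblock In {\em Proc. STOC}, pages 6--20, 1986.

\bibitem{Henckell88}
K.~Henckell.
\newblock Pointlike sets: the finest aperiodic cover of a finite semigroup.
\newblock {\em J. Pure Appl. Algebra}, 55:85--126, 1988.

\bibitem{MPT00}
A.~Maciel, P.~P\'eladeau, and D.~Th\'erien.
\newblock Programs over semigroups of dot-depth one.
\newblock {\em Theoret. Comput. Sci.}, 245:135--148, 2000.

\bibitem{Pin86}
J.-\'E. Pin.
\newblock {\em Varieties of Formal Languages}.
\newblock Plenum, New York, 1986.

\bibitem{PZ16}
T.~Place and M.~Zeitoun.
\newblock Separating regular languages with first-order logic.
\newblock {\em Log. Methods Comput. Sci.}, 12(1), 2016.

\bibitem{RW93}
A.~Razborov and A.~Wigderson.
\newblock $n^{\Omega(\log n)}$ lower bounds on the size of depth-3 threshold circuits with AND gates at the bottom.
\newblock {\em Inform. Process. Lett.}, 45:303--307, 1993.

\bibitem{Rogozin61}
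B.~A. Rogozin.
\newblock An estimate for concentration functions.
\newblock {\em Theory Probab. Appl.}, 6:94--97, 1961.

\bibitem{Schutzenberger65}
M.~P. Sch\"utzenberger.
\newblock On finite monoids having only trivial subgroups.
\newblock {\em Information and Control}, 8:190--194, 1965.

\bibitem{SV12}
R.~A. Servedio and E.~Viola.
\newblock On a special case of rigidity.
\newblock ECCC Report TR12-144, 2012.

\bibitem{Smolensky87}
R.~Smolensky.
\newblock Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
\newblock In {\em Proc. STOC}, pages 77--82, 1987.

\bibitem{Straubing79}
H.~Straubing.
\newblock Aperiodic homomorphisms and the concatenation product of recognizable sets.
\newblock {\em J. Pure Appl. Algebra}, 15:319--327, 1979.

\bibitem{Straubing94}
H.~Straubing.
\newblock {\em Finite Automata, Formal Logic, and Circuit Complexity}.
\newblock Birkh\"auser, Boston, 1994.

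\bibitem{Straubing01}
H.~Straubing.
\newblock Languages defined with modular counting quantifiers.
\newblock {\em Inform. and Comput.}, 166:112--132, 2001.

\bibitem{Tarui93}
J.~Tarui.
\newblock Probabilistic polynomials, $\AC$ functions and the polynomial-time hierarchy.
\newblock {\em Theoret. Comput. Sci.}, 113:167--183, 1993.

\end{thebibliography}
\end{document}
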